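\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\medbreak\noindent{\it Proof.}\rm}{\hfill$\square$\rm}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}

\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Cn}{{\mathbb C}^n}
\newcommand{\Rnm}{{\mathbb R}_-^n}
\newcommand{\Rnp}{{\mathbb R}_+^n}
\newcommand{\E}{{\mathcal E}}

\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\begin{center}{\Large\bf Monomials and capacities of interpolating sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract} We give a short proof of the theorem of Cordero-Erausquin and Rashkovskii that the Monge-Amp\`ere capacity is logarithmically convex along the geodesic interpolation of two compact Reinhardt sets, including the case of equality. Neither the geodesic nor its endpoints are computed: testing them against logarithms of monomials determines both the interpolating sets and their capacities. The argument shows that even the power $-1/n$ of the capacity is concave.
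\end{abstract}

\section{Introduction}

Applied to two toric norms on $\Cn$, Calder\'on's complex method \cite{Ca} interpolates their unit balls by geometric means. Cordero-Erausquin and Rashkovskii \cite{CER} developed a version of this for compact sets, based on the plurisubharmonic geodesics of \cite{BB}, \cite{R17a}, and found that in the toric case the capacities of the interpolating sets obey a dual Brunn-Minkowski inequality. The purpose of this note is to derive their theorem directly from the definitions, which we now recall.

A {\it competitor} for a compact subset $K$ of the unit polydisk $\D^n$ is a function $u\in\PSH(\D^n)$ with $u\le 0$ and $u|_K\le -1$. The upper semicontinuous regularization of the supremum of all competitors is the relative extremal function $\omega_K$; it is plurisubharmonic, and $-1\le\omega_K\le0$. The Monge-Amp\`ere capacity of $E\subset\D^n$ is
$$\Capa(E)=\sup\{(dd^cu)^n(E):\: u\in\PSH(\D^n),\ -1\le u\le 0\},\qquad dd^c=\tfrac{i}{\pi}\partial\bar\partial.$$

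Fix non-pluripolar, polynomially convex, compact Reinhardt sets $K_0,K_1\subset\D^n$ and put $u_j=\omega_{K_j}$. Write $A=\{1<|\zeta|<e\}$ and $A_j=\{|\zeta|=e^j\}$, and let $W$ consist of the functions $u\in\PSH(\D^n\times A)$ with
$$\limsup_{\zeta\to A_j}u(z,\zeta)\le u_j(z),\quad z\in\D^n,\ j=0,1.$$
The {\it geodesic} joining $u_0$ to $u_1$ is $u_t(z)=\sup_{u\in W}u(z,e^t)$, $0<t<1$. The constant $-1$ lies in $W$, so $u_t\ge-1$. Three interpolating families appear in \cite{CER}, namely the level sets, the sections of a hull, and the geometric means:
\begin{align*}
L_t&=\{z\in\D^n:\: u_t(z)=-1\},\\
K_t&=\{z\in\D^n:\: u(z,e^t)\le M(u)\text{ for all $u\in\PSH(\D^n\times A)$ bounded above}\},\\
K_t^\times&=\{z\in\D^n:\: |z_k|=|\eta_k|^{1-t}|\xi_k|^t,\ 1\le k\le n,\text{ for some }\eta\in K_0,\ \xi\in K_1\}.
\end{align*}
Here $M(u)$ is the upper limit of $u$ at $(K_0\times A_0)\cup(K_1\times A_1)$. The theorem in question \cite[Thm.~3.3]{CER} says that $\log\Capa(K_t)$ is convex in $t$, that
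\begin{equation}\label{BM}
\Capa(K_t^\times)\le\Capa(K_0)^{1-t}\Capa(K_1)^t,\quad 0<t<1,
\end{equation}
and that equality for some $t$ is equivalent to $K_0=K_1$. The last assertion needs the regularity property $u_j|_{K_j}=-1$, which is taken for granted in \cite{CER}. We settle the case of equality both with and without it.

The original proof imports two theorems. The first is an explicit formula for $u_t$ from \cite{R17b}, used to identify the interpolating sets. It rests in turn on a formula for $\omega_K$, on Legendre duality for copolar sets, and on the linearization of toric geodesics by the Legendre transform. The second is the representation of the capacity as a volume, due to Aytuna, Rashkovskii and Zahariuta \cite{ARZ}. This volume is then rewritten as an exponential integral and estimated by H\"older's inequality. Later Rashkovskii \cite{R19} (see also the survey \cite{R23}) obtained the stronger conclusion that $\Capa(K_t)^{-1/(n+1)}$ is concave. His proof uses linearity of the energy along geodesics and, for the description of the sets and the case of equality, the same Legendre machinery.

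We keep the general plan of \cite{CER} but invoke none of these results. They are replaced by the obvious remark (\ref{key}) that a suitably normalized logarithm of a monomial is a competitor. In Section~2, this remark and the maximum principle identify the interpolating sets. In Section~3, the same remark gives the formula of \cite{ARZ} in a few lines. Strict convexity of $x^{-n}$ then yields the concavity of $\Capa(K_t)^{-1/n}$ together with the case of equality. Three of the devices are borrowed: the analytic strip in Section~2 is Calder\'on's, separation by a short normal vector occurs in \cite[Prop.~3.1]{CER}, and the last step is the classical argument for Firey's dual Brunn-Minkowski inequality \cite{F}.

Let $\Rnp=(0,\infty)^n=-\Rnm$, $Z=\{z:\: z_1\cdots z_n=0\}$, and $\Log z=(\log|z_1|,\ldots,\log|z_n|)$ for $z\notin Z$. About the Monge-Amp\`ere operator we need only two standard facts.
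\begin{itemize}
\item[(a)] If $u$ is bounded and plurisubharmonic, then $(dd^cu)^n$ puts no mass on $Z$. For compact $K\subset\D^n$ one has $\Capa(K)=(dd^c\omega_K)^n(K)$. See \cite{BT}, \cite{Kl}.
\item[(b)] A bounded toric $u\in\PSH(\D^n)$ equals $f\circ\Log$ outside $Z$, with $f$ convex on $\Rnm$, and
$$(dd^cu)^n(\Log^{-1}E)=n!\,\Vol(\partial f(E))$$
for Borel sets $E\subset\Rnm$, where $\partial f(E)$ is the set of subgradients of $f$ at points of $E$. This is a change of variables for smooth $f$ and follows by approximation in general; see, e.g., \cite[Lemma~2.2]{CGSZ}.
\end{itemize}

\section{Level sets as geometric means}

Call a compact Reinhardt set $K\subset\D^n$ {\it admissible} if the closed set $Q=\Log(K\setminus Z)$ is nonempty, convex, and satisfies $Q+\Rnm\subset Q$. As is classical, non-pluripolar polynomially convex Reinhardt compacts have this property. For $a\in\Rnp$, write $|z^a|=|z_1|^{a_1}\cdots|z_n|^{a_n}$ and
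$$p_K(a)=-\log\max_K|z^a|=-\max_{s\in Q}\,\langle a,s\rangle.$$
The function $p_K$ is positive, homogeneous of degree one, and concave, hence continuous.

We record three properties of an admissible set. First, by the separation theorem,
\begin{equation}\label{sep}
Q=\{s\in\Rn:\: \langle a,s\rangle+p_K(a)\le0\ \ \forall a\in\Rnp\}.
\end{equation}
(A separating vector has nonnegative coordinates because $Q+\Rnm\subset Q$, and they can be slightly increased because $Q\subset\Rnm$.) Second,
\begin{equation}\label{reg}
\omega_K=-1\quad\text{on }K\setminus Z.
\end{equation}
Indeed, $\omega_K$ is toric, and the corresponding convex function is continuous and equals $-1$ on the open set $Q+\Rnm$, which is dense in $Q$. Third,
\begin{equation}\label{key}
\log|z^a|+p_K(a)-1\le\omega_K(z)\quad\text{whenever } p_K(a)\le1,
\end{equation}
because the left-hand side is then a competitor for $K$.

Let $Q_j=\Log(K_j\setminus Z)$ and $p_j=p_{K_j}$. The compact set $K_t^\times$ has logarithmic image $(1-t)Q_0+tQ_1$. It is therefore admissible, and
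\begin{equation}\label{pt}
p_{K_t^\times}=p_t:=(1-t)p_0+tp_1.
\end{equation}

\begin{proposition}\label{sets} For $0<t<1$, the sets $L_t$, $K_t$ and $K_t^\times$ coincide outside $Z$.
\end{proposition}

\begin{proof} Let $a\in\Rnp$ be so small that $p_0(a),p_1(a)\le1$. The function
$$v(z,\zeta)=\log|z^a|+p_{\log|\zeta|}(a)-1$$
is plurisubharmonic and bounded above on $\D^n\times A$. It has $M(v)\le-1$, and it belongs to $W$ by (\ref{key}). Thus every $z\in K_t\cup L_t$ satisfies $v(z,e^t)\le-1$, that is, $\log|z^a|+p_t(a)\le0$. By homogeneity, this holds for all $a\in\Rnp$. If $z\notin Z$, then (\ref{sep}) and (\ref{pt}) give $z\in K_t^\times$.

Conversely, let $z\in K_t^\times\setminus Z$, so that $\Log z=(1-t)x+ty$ with $x\in Q_0$, $y\in Q_1$. The holomorphic map
$$\gamma(w)=\left(z_1e^{(w-t)(y_1-x_1)},\ldots,z_ne^{(w-t)(y_n-x_n)},\,e^w\right)$$
sends the strip $0<\Re w<1$ into $\D^n\times A$, the line $\Re w=j$ into $(K_j\setminus Z)\times A_j$, and the point $t$ to $(z,e^t)$. If $u$ is plurisubharmonic and bounded above, the maximum principle for $u\circ\gamma$ in the strip gives $u(z,e^t)\le M(u)$. Hence $z\in K_t$. If $u\in W$, the maximum principle in $\zeta$ gives
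$$u(\cdot,\zeta)\le(1-\log|\zeta|)\,u_0+\log|\zeta|\,u_1\le0.$$
By (\ref{reg}), the upper limits of $u\circ\gamma$ on both boundary lines are then at most $-1$, and so $u(z,e^t)\le-1$. Hence $z\in L_t$.
\end{proof}

\section{Log-convexity of the capacities}

The next statement is the polydisk case of \cite[Thm.~7]{ARZ}. We deduce it from (\ref{key}).

\begin{proposition}\label{cap} Let $\sigma$ be the surface measure on $S=\{a\in\Rnp:\: |a|=1\}$. For every admissible set $K$,
$$\Capa(K)=n!\,\Vol\{a\in\Rnp:\: p_K(a)\le1\}=(n-1)!\int_S p_K^{-n}\,d\sigma.$$
\end{proposition}

\begin{proof} Write $\omega_K=f\circ\Log$ outside $Z$, so that $f\le0$ on $\Rnm$ and $f=-1$ on $Q$. By (a) and (b), $\Capa(K)=n!\,\Vol(\partial f(Q))$. Since $f$ is bounded above, its subgradients have nonnegative coordinates, and those outside $\Rnp$ form a null set. So let $a\in\Rnp$.

If $a$ is a subgradient at $s\in Q$, then $-1+\langle a,x-s\rangle\le f(x)\le0$ for all $x\in\Rnm$. Letting $x\to0$, we get $p_K(a)\le-\langle a,s\rangle\le1$. Conversely, if $p_K(a)\le1$, then $\langle a,\cdot\rangle+p_K(a)-1\le f$ by (\ref{key}). Equality holds at a point of $Q$ where $\langle a,\cdot\rangle$ is maximal, so $a\in\partial f(Q)$.

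This proves the first equality. The second is integration in polar coordinates.
\end{proof}

\begin{theorem}\label{main} Let $K_0,K_1\subset\D^n$ be non-pluripolar, polynomially convex, compact Reinhardt sets, and put $C(t)=\Capa(K_t)$, $0\le t\le1$.
\begin{itemize}
\item[\rm(i)] For $0<t<1$, we have $C(t)=\Capa(L_t)=\Capa(K_t^\times)$. The function $C^{-1/n}$ is concave on $[0,1]$. In particular, $\log C$ is convex and (\ref{BM}) holds.
\item[\rm(ii)] Equality holds in (\ref{BM}) for some $t\in(0,1)$ if and only if $K_0\setminus Z=K_1\setminus Z$. When $u_j=-1$ on $K_j$ for $j=0,1$, this is equivalent to $K_0=K_1$.
\end{itemize}
\end{theorem}

\begin{proof} (i) By Proposition~\ref{sets} and (a), the three sets have the same capacity. By Proposition~\ref{cap} and (\ref{pt}),
\begin{equation}\label{Ct}
C(t)=(n-1)!\int_S p_t^{-n}\,d\sigma,\quad 0\le t\le1.
\end{equation}
Fix $t\in(0,1)$ and set $c_j=C(j)^{-1/n}$, $c_t=(1-t)c_0+tc_1$, and $\lambda=tc_1/c_t\in(0,1)$. Then
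$$\frac{p_t}{c_t}=(1-\lambda)\,\frac{p_0}{c_0}+\lambda\,\frac{p_1}{c_1}.$$
Applying the strictly convex function $x^{-n}$ and integrating over $S$, we obtain
\begin{equation}\label{conv}
c_t^n\,C(t)\le(1-\lambda)\,c_0^n\,C(0)+\lambda\,c_1^n\,C(1)=1,
\end{equation}
that is, $C(t)^{-1/n}\ge(1-t)C(0)^{-1/n}+t\,C(1)^{-1/n}$. Since $p_t$ is affine in $t$, the same computation applies on every subinterval of $[0,1]$. Thus $C^{-1/n}$ is concave, and so is its logarithm.

(ii) We have just seen that $C(t)^{-1/n}\ge c_t\ge c_0^{1-t}c_1^t$. Equality in (\ref{BM}) therefore forces both $c_0=c_1$ and equality in (\ref{conv}). By strict convexity and continuity, $p_0=p_1$ on $S$, and so $Q_0=Q_1$ by (\ref{sep}). This means $K_0\setminus Z=K_1\setminus Z$. Conversely, if $Q_0=Q_1$, then $C$ is constant by (\ref{Ct}).

Finally, let $K_0\setminus Z=K_1\setminus Z$ and $u_j|_{K_j}=-1$. If $u$ is a competitor for $K_0$, then $u+\varepsilon\log|z_1\cdots z_n|$ is one for $K_1$ for each $\varepsilon>0$. Hence $u\le u_1$ outside $Z$, and thus everywhere, so $u\le-1$ on $K_1$. Taking $u=\delta(|P|-\max_{K_0}|P|)-1$, with $P$ a polynomial and $\delta>0$ small, we see that $K_1$ lies in the polynomial hull of $K_0$, which is $K_0$. By symmetry, $K_0=K_1$.
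\end{proof}

\medskip
{\it Remark 1.} The exponent in (i) is optimal: for closed polydisks of radii $e^{-r_j}$, one has $C(t)^{-1/n}=(1-t)r_0+tr_1$. The regularity condition in (ii) does not follow from polynomial convexity and cannot be dropped. Indeed, let $K_0=\{|z_1|,|z_2|\le1/4\}\subset\D^2$ and
$$K_1=\{|z_1|\le1/2,\ |z_1^mz_2|\le4^{-m-1},\ m=0,1,\ldots\}=K_0\cup\{|z_1|\le1/2,\ z_2=0\}.$$
These sets are distinct, non-pluripolar and polynomially convex, and they give equality in (\ref{BM}).

\medskip
{\it Remark 2.} If one is willing to use the energy $\E(u)=\int u\,(dd^cu)^n$, the test function argument of Section~2 also gives the inequality in the non-toric setting, a case left open in \cite{CER}. Let $K_0,K_1$ be non-pluripolar compact subsets of a bounded hyperconvex domain, and define $u_j$, $W$, $L_t$, $\Capa$ and $c_t$ relative to that domain. Following \cite{R19}, let $v_t$ be the geodesic joining $c_0u_0$ to $c_1u_1$. For $\varepsilon=1/\max\{c_0,c_1\}$, the function
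$$\varepsilon\left(v_{\log|\zeta|}(z)+c_{\log|\zeta|}\right)-1$$
belongs to $W$, since $\varepsilon c_j(u_j+1)-1\le u_j$. Hence $v_t\le-c_t$ on $L_t$, and so $v_t\le c_t\,\omega_E$ for every compact $E\subset L_t$. We conclude as in \cite{R19}. On Cegrell's class ${\mathcal F}_1$, which contains all these functions, $\E$ is increasing and is affine along geodesics, and $\E(\omega_E)=-\Capa(E)$; see \cite{R17a}. Therefore
$$c_t^{n+1}\Capa(E)\le-\E(v_t)=(1-t)\,c_0^{n+1}\Capa(K_0)+t\,c_1^{n+1}\Capa(K_1)=c_t.$$
Taking the supremum over $E$ gives $\Capa(L_t)\le c_t^{-n}\le\Capa(K_0)^{1-t}\Capa(K_1)^t$.

\end{document}
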